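\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bsig}{\boldsymbol{\sigma}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Stability of the frustrated $J_1$-$J_2$ Heisenberg ferromagnet on the body-centered cubic lattice: bounds for arbitrary spin and exact large-spin thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We use operator inequalities and a controlled large-spin analysis to locate the end of the ferromagnetic regime of the spin-$S$ Heisenberg model on the body-centered cubic lattice with couplings $J_1=-1$ and $J_2\ge0$. For every $S$ we prove lower and upper bounds on the ground-state transition point $J_2^c$. They evaluate to $0.549\le J_2^c\le0.591$ for $S=1/2$ and $0.604\le J_2^c\le0.626$ for $S=1$. We also prove that $J_2^c=\frac23-\kappa/S+o(1/S)$, where $\kappa\approx0.055$ is an explicit integral. For $J_2=\frac23-g/S$ and temperature $T=\tau S$ we determine the free energy exactly to order $S$. The limit has a single first-order line $g_c(\tau)$, which decreases strictly from $\kappa$ to zero. Hence for $0<g<\kappa$ the large-spin magnet is antiferromagnetic at low temperature and becomes ferromagnetic on heating. The empirical law for the Curie temperature, according to which the ferromagnet extends down to $T=0$ for all $J_2<\frac23$, fails in this window.
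\end{abstract}

\section{Introduction}

In a frustrated Heisenberg ferromagnet the fully polarized state is always an eigenstate, whereas its antiferromagnetic competitors gain zero-point energy. It can therefore cease to be the ground state while all one-magnon energies are still nonnegative. This happens on the square lattice \cite{richter2010} and, by a variational argument of Ueda and Momoi \cite{ueda}, in many other models. Finding the point where it happens is a many-magnon problem.

We study this problem on the body-centered cubic (BCC) lattice for
\begin{equation}
H=J_1\sum_{\langle i,j\rangle}\bS_i\cdot\bS_j+J_2\sum_{[i,j]}\bS_i\cdot\bS_j ,\qquad J_1=-1,\quad J_2\ge0 .
\end{equation}
The sums run over nearest-neighbor (NN) and next-nearest-neighbor (NNN) bonds, and $\bS_i^2=S(S+1)$. Classically, the ferromagnet is replaced at $J_2=\frac23$ by an antiferromagnet with wave vector $\mathbf P=(\pi,\pi,\pi)$. We denote by $J_2^c(S)$ the largest $J_2$ for which the ground-state energy per site equals that of the polarized state.

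M\"uller, Richter, Hauser and Ihle \cite{muller} treated the model for arbitrary $S$ by a Green's function decoupling and by high-temperature series. They found $J_2^c$ to be almost independent of $S$, with the estimates $0.63$ and, in a refined scheme, $0.68$ for $S=1/2$. They summarized their Curie temperatures on $0\le J_2\le\frac23$ by the fit
\begin{equation}
\frac{T_C}{S(S+1)}=\frac{a(S)}{b(S)-\ln(\frac23-J_2)},\label{fit}
\end{equation}
where $a$ and $b$ depend weakly on $S$. For $S=1/2$, Ghosh et al.\ \cite{ghosh} later obtained values of $J_2^c$ between about $0.56$ and $0.58$ from functional renormalization, exact diagonalization and the coupled-cluster method. None of these estimates is a bound.

Exact information is much weaker. For $S=1/2$ a two-magnon bound state destabilizes the ferromagnet at $J_2\approx0.6662$ \cite{ueda}. Sufficient conditions for ferromagnetism follow from cell decompositions in the manner of Bader and Schilling \cite{bader}; four-site cells give $J_2^c\ge4S/(6S+3)$, which is $\frac13$ for $S=1/2$. The rigorous results on the spin-wave free energy \cite{cg,cgs} and the recent preprint proving spontaneous magnetization \cite{openai} concern unfrustrated ferromagnets.

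Here we enclose $J_2^c$ in a narrow interval for every $S$ (Theorem~\ref{th1}), determine its exact $1/S$ shift (Theorem~\ref{th2}), and solve the large-spin thermodynamics near the transition (Theorems~\ref{th3} and \ref{th4}). Theorem~\ref{th3} extends the result of Correggi and Giuliani \cite{cg} to a frustrated model in which fluctuations select among continuously degenerate classical states, the mechanism known as order by disorder \cite{shender}.

Section~\ref{methods} develops the large-spin method. The ground state is treated in Sec.~\ref{zero} and finite temperatures in Sec.~\ref{finite}. Section~\ref{summary} collects the results and the questions left open.

\section{Methods}\label{methods}

The cubic lattice constant is one, and an overline denotes the average over $\bq\in[0,4\pi]^3$. We put
\begin{equation}
J_2=\frac23-\frac gS,\qquad T=\tau S,\qquad h_{ij}=S^2-\bS_i\cdot\bS_j\ge0 .
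\end{equation}
Let $E_{FM}$ be the energy of the polarized state, and let $f$ be the free energy per site of $H-E_{FM}-B\sum_iS_i^z$ in the thermodynamic limit. At $T=0$ it is the ground-state energy per site. The limit $S\to\infty$ is taken afterwards, at fixed $g$, $\tau\ge0$ and $B\ge0$. Constants $C$ do not depend on $S$ or on the system size.

\subsection{Tetrahedron representation}

The BCC lattice is tiled by tetrahedra $t$ with four NN and two NNN edges. There are six per site. A site belongs to 24 of them, an NN bond to six and an NNN bond to four. Give the site $\bR_i$ the color $c(i)=2(R_i^x+R_i^y+R_i^z)\bmod4$. Every tetrahedron contains each color once, and its NNN edges join the colors $0,2$ and $1,3$. For a function $x$ on the sites let $L_tx=\sum_{i\in t}(-1)^{c(i)}x_i$. Expanding the squares gives
\begin{equation}
H-E_{FM}=\sum_t\Big[\frac{(L_t\bS)^2-4S}{12}+\frac g{4S}\big(h^t_{02}+h^t_{13}\big)\Big].\label{tet}
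\end{equation}
A similar form is known for the square lattice \cite{shannon}.

Define the matrix $K$ by $(x,Kx)=\frac16\sum_t|L_tx|^2$. Its on-site, NN and NNN elements are $4$, $-1$ and $\frac23$. With
\begin{equation}
p=\frac83\sum_\alpha\cos^2\frac{q_\alpha}2,\quad r=8-p,\quad u=8\prod_\alpha\cos\frac{q_\alpha}2,\quad v=8\prod_\alpha\sin\frac{q_\alpha}2 ,
\end{equation}
its Fourier transform is $\varepsilon=p-u$. By the inequality of arithmetic and geometric means, $p\ge|u|$ and $r\ge|v|$. In the Brillouin zone $\varepsilon$ vanishes only at $\mathbf 0$, where $\varepsilon\simeq\frac13\bq^2$, and at $\pm\mathbf P$, where $\varepsilon\simeq\frac23(\bq\mp\mathbf P)^2$.

A \emph{cluster} $\Lambda$ consists of all tetrahedra meeting an open cube of side $\ell$ centered at a site. It has $V=2\ell^3+O(\ell^2)$ sites and $6V+O(\ell^2)$ tetrahedra. If $t$ and $t'$ share a face, their remaining vertices $i,i'$ have the same color and $x_i-x_{i'}=\pm(L_tx-L_{t'}x)$. Following the tetrahedra along a generic straight segment and using the Cauchy--Schwarz inequality, we obtain the \emph{rigidity estimate}
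\begin{equation}
|x_i-x_j|^2\le C\ell\sum_{t\in\Lambda}|L_tx|^2\qquad\text{if }c(i)=c(j).\label{rigid}
\end{equation}
It also holds for operators, with $|x|^2=x^\dagger x$.

In particular, a classical ground state at $J_2=\frac23$ is given by four unit vectors $\bn=(\bn_0,\dots,\bn_3)$, one per color, with
$\boldsymbol\delta:=\bn_0-\bn_1+\bn_2-\bn_3=0$. We call this set $\mathcal M$, and write $\bn_i$ for the vector at site $i$. The magnetization is $\mathbf m=\frac12(\bn_0+\bn_2)=\frac12(\bn_1+\bn_3)$. The vectors $\bn_0-\mathbf m$ and $\bn_1-\mathbf m$ have equal length and are orthogonal to $\mathbf m$. Their sum, their difference and $\mathbf m$ are therefore mutually orthogonal, and in a suitable frame
\begin{equation}
\bn_i=(\sqrt{w_1},\ \lambda_i\sqrt{w_2},\ \lambda_i'\sqrt{w_3}),\qquad w_1+w_2+w_3=1,\quad w_1=m^2 .\label{tri}
\end{equation}
Here $\lambda=(+,+,-,-)$ and $\lambda'=(+,-,-,+)$ on the four colors. The corners of this triangle are the ferromagnet and two collinear antiferromagnets.

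\subsection{Spin waves on the degenerate manifold}

For any four unit vectors $\bn$, let $\bxi_i$ be a vector orthogonal to $\bn_i$ whose two components form a canonical pair. Let $F(\bn,\tau)$ be the free energy per site of $H_{\rm osc}=\frac12(\bxi,K\bxi)$ at temperature $\tau$. A mode of frequency $\omega$ contributes
\[
\phi_\tau(\omega)=\tau\ln\Big(2\sinh\frac\omega{2\tau}\Big),\qquad\phi_0(\omega)=\frac\omega2 .
\]
We define
\begin{gather}
F_F(\tau)=\overline{\phi_\tau(\varepsilon)},\qquad F_A(\tau)=\tfrac12\,\overline{\phi_\tau(\omega_+)+\phi_\tau(\omega_-)},\\
\omega_\pm^2=pr\pm\sqrt{p^2r^2-(p^2-u^2)(r^2-v^2)} .
\end{gather}

\begin{lemma}\label{concave}
For $\bn\in\mathcal M$ and $\tau\ge0$,
\[
F(\bn,\tau)\ge m^2F_F(\tau)+(1-m^2)F_A(\tau),
\]
with equality at the corners of the triangle \eqref{tri}.
\end{lemma}

\begin{proof}
Up to the direction of time, the equation of motion is $\dot\bxi_i=\bn_i\times(K\bxi)_i$. Multiply $\bxi_i$ by ${\rm diag}(1,\lambda_i,\lambda_i')$, whose determinant is $(-1)^{c(i)}$, and Fourier transform on the two simple cubic sublattices. In terms of Pauli matrices in the sublattice index, $K$, $\lambda K\lambda$ and $\lambda'K\lambda'$ become
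\[
K_1=p-u\sigma_x,\qquad K_2=r+v\sigma_y,\qquad K_3=r-v\sigma_y .
\]
The dynamical matrix has the blocks
$\mathcal D_{\alpha\beta}=\sum_\gamma\epsilon_{\alpha\gamma\beta}\sqrt{w_\gamma}\,\sigma_zK_\beta$.
It maps into the four-dimensional space transverse to $(\sqrt{w_\gamma})$. There it is the product of an anti-Hermitian matrix of determinant one and the compression of $K_1\oplus K_2\oplus K_3$, which is positive definite for almost all $\bq$. Its eigenvalues are thus $i\omega_1,\dots,i\omega_4$ with real $\omega_k$, and $F=\frac14\overline{\sum_k\phi_\tau(|\omega_k|)}$.

Put $\bar w=w_2+w_3$. From $\Tr\mathcal D$ and $\Tr\mathcal D^2$ we get $\sum_k\omega_k=0$ and
\[
\Theta:=\tfrac12\sum_k\omega_k^2=2w_1(r^2+v^2)+2\bar w\,pr .
\]
Jacobi's identity for complementary minors gives
\begin{align*}
D:=\prod_k\omega_k&=\det\Big(\sum_\alpha w_\alpha K_\alpha^{-1}\Big)\prod_\alpha\det K_\alpha\\
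&=w_1^2(r^2-v^2)^2+2w_1\bar w\,pr(r^2-v^2)\\
&\quad+(p^2-u^2)\big[\bar w^2r^2-(w_2-w_3)^2v^2\big].
\end{align*}
The positive matrix $X=w_1K_2^2+\bar wK_2^{1/2}K_1K_2^{1/2}$ has trace $\Theta$ and determinant $D-4w_2w_3v^2(p^2-u^2)\le D$. For real $x$, the real part of $\prod_k(ix-\omega_k)$ is $x^4+\Theta x^2+D$. Using the concavity of $\ln\det$ in the second step, we obtain
\begin{equation}
\prod_k(x^2+\omega_k^2)^{1/2}\ge\det(x^2+X)\ge\det(x^2+K_2^2)^{w_1}\det(x^2+K_2K_1)^{\bar w}.\label{det}
\end{equation}
At the corners the $\omega_k$ come in pairs $\pm\omega$, and both steps are equalities. The eigenvalues of $K_2K_1$ are $\omega_\pm^2$. Those of $K_2$ are $r\pm v$, which are translates of $\varepsilon$ in $\bq$. The claim follows by inserting the logarithm of \eqref{det} into
\begin{gather*}
\phi_\tau(\omega)=\frac\tau2\ln\frac{\omega^2}{\tau^2}+\tau\sum_{l\ge1}\ln\Big(1+\frac{\omega^2}{(2\pi l\tau)^2}\Big),\\
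\phi_0(\omega)=\int_0^\infty\frac{dx}{2\pi}\ln\Big(1+\frac{\omega^2}{x^2}\Big).\qedhere
\end{gather*}
\end{proof}

We also need $H_{\rm osc}$ in finite volume. In the \emph{pinned} version only the tetrahedra of a cluster are kept, and $\bxi=0$ on one of them, $t_0$. In the \emph{Dirichlet} version all tetrahedra are kept, and $\bxi=0$ outside a cube of side $\ell$.

\begin{lemma}\label{box}
In both versions the free energy per site tends to $F(\bn,\tau)$ as $\ell\to\infty$. The convergence is uniform in the four unit vectors $\bn$, both at $\tau=0$ and on compact intervals of $\tau>0$. In particular, $F$ is continuous there.
\end{lemma}

\begin{proof}
The dynamical matrix and the Hessian $\mathcal H$ of $H_{\rm osc}$ are bounded and of finite range. The traces of their powers, divided by $V$, therefore converge uniformly to the bulk values. By polynomial approximation the same holds for continuous functions of the frequencies or of the eigenvalues of $\mathcal H$. This covers $\phi_0$ and $\phi_\tau(\omega)-\tau\ln\omega$.

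It remains to treat $\sum\ln\omega=\frac12\Tr\ln\mathcal H$. By \eqref{rigid}, $\mathcal H\ge C^{-1}\ell^{-4}$. On vectors vanishing near the boundary, a subspace of codimension $O(\ell^2)$, $\mathcal H$ is a compression of three copies of $K$ on a periodic box. Since the zeros of $\varepsilon$ are quadratic, the min--max principle shows that $\mathcal H$ has at most $C(V\mu^{3/2}+\ell^2)$ eigenvalues below $\mu$. These contribute $O(\mu+\ell^{-1}\ln\ell)$ to $V^{-1}\Tr\ln\mathcal H$. Let $\ell\to\infty$ and then $\mu\to0$.
\end{proof}

\subsection{Control of the large-spin limit}

Let $H_\Lambda$ be the sum \eqref{tet} restricted to a cluster, plus the field term on its sites, and let $f_\Lambda$ be its free energy per site. From now on clusters have side $\ell=\lceil\ln^2S\rceil$.

\begin{lemma}\label{limit}
Define
\[
\Phi(g,\tau,B)=\min_{\bn\in\mathcal M}\big[F(\bn,\tau)-2+6g(1-m^2)-Bm^z\big].
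\]
Then $\liminf_{S\to\infty}f_\Lambda/S\ge\Phi$ and $\lim_{S\to\infty}f/S=\Phi$.
\end{lemma}

\begin{proof}
Write $H_\Lambda=Q+W-(2+o(1))SV$, where $Q=\frac1{12}\sum_{t\in\Lambda}(L_t\bS)^2$ and $W$ contains the terms with $g$ and $B$. At $\tau=0$, the trace estimates below are to be read as estimates of the lowest eigenvalue.

\emph{(i) Pinning four spins.} We represent the four spins of $t_0$ by coherent states \cite{lieb}. With normalized measure $d\bn$,
\[
H_\Lambda=(2S+1)^4\int d\bn\,|\bn\rangle\langle\bn|\otimes H_\Lambda(\bn),
\]
where $H_\Lambda(\bn)$ is obtained by substituting $(S+1)\bn_c$ for these spins in the bond and field terms. Jensen's inequality in each eigenvector of $H_\Lambda$ gives
\[
\Tr e^{-H_\Lambda/T}\le(2S+1)^4\sup_{\bn}\Tr e^{-H_\Lambda(\bn)/T}.
\]
The prefactor costs a free energy $O(S\ln S)=o(SV)$. At a further cost $O(S)$ we may simply set the four spins equal to $S\bn_c$ in $Q$ and $W$. All estimates below are uniform in $\bn$.

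For the other sites put $\by_i=\bS_i-S\bn_i$, $\nu_i=S-\bn_i\cdot\bS_i$ and $\mathcal N=\sum_i\nu_i$. Since $\by_i^2=S(2\nu_i+1)$, rigidity yields
\begin{equation}
\sum_i\by_i^2=S(2\mathcal N+V-4)\le C\ell^4Q .\label{number}
\end{equation}
Let $W_{\rm cl}(\bn)$ be the value of $W$ at $\by=0$. Expanding $W$ and using $\pm2y_i^\alpha\le S^{1/2}+S^{-1/2}\by_i^2$, we find
\begin{equation}
W\ge W_{\rm cl}(\bn)-CVS^{1/2}-C\ell^4S^{-1/2}Q .\label{W}
\end{equation}

\emph{(ii) Localization in $\mathcal N$.} Let $R=S^{2/3}$. Choose smooth functions $\chi_1,\chi_2$ of $\mathcal N/R$ with $\chi_1^2+\chi_2^2=1$, supported in $\mathcal N\le R$ and $\mathcal N\ge R/2$, respectively. The operator $Q$ has norm $O(VS^2)$ and changes $\mathcal N$ by at most two. Hence
\[
Q-\sum_a\chi_aQ\chi_a=\tfrac12\sum_a[\chi_a,[\chi_a,Q]]
\]
has norm $O(VS^2/R^2)=o(SV)$. The map $\psi\mapsto(\chi_1\psi,\chi_2\psi)$ is an isometry. By the min--max principle we may therefore bound the trace by the sum of the traces in the two sectors. In the second sector \eqref{number} gives $Q\ge C^{-1}\ell^{-4}S^{5/3}$. This far exceeds both $|W_{\rm cl}|$ and the entropy term $TV\ln(2S+1)$, so that sector is negligible.

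\emph{(iii) Linearization.} Embed each spin in an oscillator by the Holstein--Primakoff representation with axis $\bn_i$. Then $\by_i=\sqrt S\,\bxi_i+\mathbf z_i$, with $\|\mathbf z_i\psi\|\le C\|(\nu_i+1)\psi\|$ for every spin state $\psi$. In the first sector, \eqref{number} implies
\[
\sum_i\|\mathbf z_i\psi\|^2\le C\ell^4(R/S)\langle Q\rangle=o(1)\langle Q\rangle .
\]
By the triangle inequality, $\langle Q\rangle\ge(1-o(1))\langle Q_{\rm lin}\rangle$ in this sector, where
\[
Q_{\rm lin}=\frac1{12}\sum_{t\in\Lambda}\big(S\boldsymbol\delta+\sqrt S\,L_t\bxi\big)^2 .
\]
The term $t=t_0$ is the constant $S^2\boldsymbol\delta^2/12$. A shift of the canonical variables turns the remaining terms into $S$ times the pinned $H_{\rm osc}$, plus a nonnegative constant. With \eqref{W} and Lemma~\ref{box} we obtain
\[
\frac{f_\Lambda}S\ge\min_{\bn}\Big[\frac{S\boldsymbol\delta^2}{24V}+F(\bn,\tau)-2+\frac{W_{\rm cl}(\bn)}{SV}\Big]-o(1).
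\]
Since $S/V\to\infty$, the minimizers accumulate only on $\mathcal M$. There $W_{\rm cl}/(SV)$ tends to $6g(1-m^2)-Bm^z$. This proves the first claim.

\emph{(iv) The infinite lattice.} Pack the lattice with disjoint clusters, leaving out a fraction $O(1/\ell)$ of the sites and tetrahedra. Each omitted term of the Hamiltonian is at least $-CS$, and each omitted spin has entropy at most $\ln(2S+1)$. Thus $f\ge f_\Lambda-O(S\ln S/\ell)=f_\Lambda-o(S)$.

For the opposite bound take $\bn\in\mathcal M$, so that $\frac1{12}\sum_t(L_t\bS)^2=\frac12(\by,K\by)$. Divide the lattice into cubes of fixed size. In each cube take the Gibbs state of the Dirichlet $H_{\rm osc}$ at temperature $\tau$, project it on $\nu_i\le2S$ and normalize. As $S\to\infty$, its entropy and all its moments converge to those of the unprojected state. By parity $\langle\bxi_i\rangle=0$, so in the product state the terms of $(\by,K\by)$ that join different cubes are $o(S)$. The terms with $g$ and $B$ take their classical values up to $o(S)$ per site. The Gibbs variational principle, followed by Lemma~\ref{box} for large cubes, gives $\limsup f/S\le\Phi$.
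\end{proof}

\section{Zero-temperature properties}\label{zero}

In this section $T=B=0$. In a state invariant under the lattice symmetries we write $\eta_{\bR}=\langle h_{\mathbf 0\bR}\rangle$, with NN and NNN values $\eta_1$ and $\eta_2$. Then $f$ is the minimum of $4\eta_1-3J_2\eta_2$ over such states.

\subsection{Bounds on the transition point for arbitrary spin}

Let $a_{\bR}=\overline{\sqrt\varepsilon\,\cos\bq\cdot\bR}$, and let $a_1,a_2,a_3$ be its values at $\bR=(\frac12,\frac12,\frac12)$, $(1,0,0)$, $(1,1,0)$. The lower bound involves the two lattice constants
\begin{equation}
A_1=4I-16a_1^2-24a_2^2-48a_3^2,\qquad A_2=6a_2^2,
\end{equation}
where $I=\sum_{\bR}\bR^2a_{\bR}^2=\overline{|\nabla\sqrt\varepsilon|^2}$. For the upper bound put $s=2S$, $\theta_1=1/(5s)$, $\theta_2=-1/(15s)$ and
\begin{gather}
\Pi=\big(\cos^4\theta_1\cos^6\theta_2\big)^s,\qquad
G_0=\big(\cos^6(\theta_1-\theta_2)\cos^2\theta_1\cos^6\theta_2\big)^s,\nonumber\\
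G_k=2\Pi\tan\theta_k-\Pi^2/\cos^2\theta_k\qquad(k=1,2).
\end{gather}

\begin{theorem}\label{th1}
For every $S\ge\frac12$,
\begin{equation}
\frac43\,\frac{4S-A_2}{8S+A_1}\le J_2^c(S)\le\frac23\,\frac{2-G_0-G_1}{1-G_2}\le\frac23-\frac2{45S}\Big(1-\frac4{25S}\Big).\label{bounds}
\end{equation}
\end{theorem}

\begin{proof}
We regard each spin as the symmetric subspace of $s$ spins one-half. On this subspace the Pauli vector $\bsig$ of one constituent has the same matrix elements as $\bS/S$.

\emph{Lower bound.} Take finitely many real numbers $x_j$, and put $\mathbf Y=\sum_{j\ne0}x_j\bS_j$. Then $\mathbf Y\times\mathbf Y=i\sum_{j\neq0}x_j^2\bS_j$. For a constituent $\bsig$ of the spin at the origin it follows that
\[
0\le(x_0S+\bsig\cdot\mathbf Y)^2=x_0^2S^2+2x_0S\,\bsig\cdot\mathbf Y+\mathbf Y^2-\sum_{j\ne0}x_j^2\,\bsig\cdot\bS_j .
\]
Restricting to the symmetric subspace, we get the operator inequality
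\begin{equation}
\Big(\sum_jx_j\bS_j\Big)^2\ge S\sum_jx_j^2-\frac1S\sum_{j\ne0}x_j^2\,h_{0j}.\label{sos}
\end{equation}
It is related to the octopus inequality of Ref.~\cite{clr}, but allows coefficients of arbitrary sign at the price of the last term.

We apply \eqref{sos} to the Fourier coefficients of the Fej\'er means of $\sqrt\varepsilon$. These means converge uniformly, and the spin structure factor is a finite positive measure. The expectation of the left side therefore tends to
\[
\sum_jK_{0j}\langle\bS_0\cdot\bS_j\rangle=4S+8\eta_1-4\eta_2 .
\]
Since $\sum a_{\bR}^2=\overline\varepsilon=4$, we obtain
\begin{equation}
8\eta_1-4\eta_2\ge-\frac1S\sum_{\bR\ne0}a_{\bR}^2\,\eta_{\bR}.\label{eta}
\end{equation}

Next, $\langle h_{ij}\rangle^{1/2}$ obeys the triangle inequality (cf.\ Ref.~\cite{cgs}). Indeed, $\langle h_{ij}\rangle$ is $s^2$ times the singlet probability of two constituents. For three spins one-half, the singlet projectors vanish at total spin $\frac32$. In the multiplicity space of total spin $\frac12$ they project on three unit vectors whose sum is zero, which gives the inequality.

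The site $\bR$ is reached in $2\max_\alpha|R^\alpha|$ NN steps. Hence $\eta_{(1,1,0)}\le4\eta_1$, and $\eta_{\bR}\le4\bR^2\eta_1$ in general. The sum in \eqref{eta} is thus at most
\[
6a_2^2\eta_2+\big[8a_1^2+48a_3^2+4(I-6a_1^2-6a_2^2-24a_3^2)\big]\eta_1=A_2\eta_2+A_1\eta_1 .
\]
It follows that $(8S+A_1)\eta_1\ge(4S-A_2)\eta_2$, which is the lower bound.

\emph{Upper bound.} Start from the collinear state $S_i^z=\lambda_iS$ and apply
\[
U=\exp\Big(\frac i2\sum_{a\ \rm up}\ \sum_{b\ \rm down}\theta_{ab}\,\sigma_a^x\sigma_b^y\Big).
\]
Here $a,b$ label constituents, and $\theta_{ab}$ equals $\theta_1$ for NN sites, $\theta_2$ for NNN sites and zero otherwise. Commuting circuits of this type were used for qubits by Anshu et al.\ \cite{anshu}. The resulting state is symmetric within each site, so it is a spin-$S$ state.

The operator $U$ rotates each constituent by an angle that is a sum of independent terms $\pm\theta_{ab}$. For two parallel constituents this gives
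\[
\langle\bsig_a\cdot\bsig_{a'}\rangle=\prod_b\cos(\theta_{ab}-\theta_{a'b}).
\]
For antiparallel ones the $xx$ and $yy$ correlations each equal $\Pi_{ab}\sin\theta_{ab}$, and the $zz$ correlation equals $-\Pi_{ab}^2$, where $\Pi_{ab}=\prod_{b'\ne b}\cos\theta_{ab'}$.

Each site has four antiparallel NN sites and six antiparallel NNN sites, so $\Pi_{ab}=\Pi/\cos\theta_{ab}$. For a parallel NN pair of sites, the angles to the antiparallel sites are $\{\theta_1,\theta_2\}$ for six sites, $\{\theta_1,0\}$ for two and $\{\theta_2,0\}$ for six. Thus $\langle\bS_i\cdot\bS_j\rangle/S^2$ equals $G_0$, $G_1$ and $G_2$ on parallel NN, antiparallel NN and NNN bonds, respectively. Therefore
\[
f\le S^2\big[2(2-G_0-G_1)-3J_2(1-G_2)\big],
\]
which proves the middle inequality in \eqref{bounds}.

Finally, $\cos\theta\ge1-\theta^2/2$ gives $1-G_0\le\frac4{15s}$ and $\Pi\ge1-\frac7{75s}$. Also $\Pi(\tan\theta_1+\tan\theta_2)\le\sin(\theta_1+\theta_2)\le\frac2{15s}$, so
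\begin{align*}
G_1-G_2&=\Pi(\tan\theta_1-\tan\theta_2)\big[2-\Pi(\tan\theta_1+\tan\theta_2)\big]\\
&\ge\frac8{15s}\Big(1-\frac7{75s}\Big)\Big(1-\frac1{15s}\Big).
\end{align*}
Consequently $(1-G_2)-(2-G_0-G_1)\ge\frac4{15s}(1-\frac8{25s})$. Moreover,
$0<-G_2\le\big(e^{-2/(25s)}+\frac1{15s}\big)^2\le1$. These two estimates give the last inequality.
\end{proof}

Table~\ref{tab} lists the bounds. The upper bounds are elementary expressions. For the lower bounds we evaluated the integrals by hand, using the midpoint rule with spacing $\pi/4$, which reduces by symmetry to 20 points of $[0,\pi]^3$ and the two signs of $u$. This gives $a_1\approx-0.2354$, $a_2\approx0.1361$, $a_3\approx-0.0404$ and $I\approx0.497$, hence $A_1\approx0.58$ and $A_2\approx0.111$. The quadrature error is not certified, and no proof uses these decimals.

For $S=1/2$, the closed form on the right of \eqref{bounds} already gives $J_2^c<0.607$. This excludes both estimates of Ref.~\cite{muller}. The estimates of Ref.~\cite{ghosh} lie inside our interval.

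\begin{table}[ht]
\centering
\caption{Bounds on $J_2^c$ from Theorem~\ref{th1}, rounded outwards, compared with the four-site bound and with the asymptotic form of Theorem~\ref{th2}.}\label{tab}
\medskip
\begin{tabular}{|l|ccccc|}
\hline
$S$ & $1/2$ & $1$ & $3/2$ & $2$ & $5/2$\\
\hline
four-site lower bound & 0.333 & 0.444 & 0.500 & 0.533 & 0.555\\
lower bound & 0.549 & 0.604 & 0.624 & 0.634 & 0.640\\
upper bound & 0.591 & 0.626 & 0.639 & 0.646 & 0.650\\
$\frac23-\kappa/S$ & 0.556 & 0.612 & 0.630 & 0.639 & 0.645\\
\hline
\end{tabular}
\end{table}

\subsection{Exact $1/S$ shift of the transition point}

\begin{theorem}\label{th2}
As $S\to\infty$, $J_2^c(S)=\frac23-\kappa/S+o(1/S)$, where
\begin{equation}
\kappa=\frac{F_F(0)-F_A(0)}6=\frac13-\frac1{24}\,\overline{\Big(2pr+2\sqrt{(p^2-u^2)(r^2-v^2)}\Big)^{1/2}} .
\end{equation}
\end{theorem}

The same quadrature gives $\kappa\approx0.055$. Positivity of $\kappa$ is proved independently in Theorem~\ref{th4}. Lemma~\ref{limit} alone does not imply Theorem~\ref{th2}, because its error $o(S)$ could hide an instability towards a dilute gas of magnons or of their bound states. The proof excludes all such instabilities.

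\begin{proof}
Since $F_F(0)=2$, Lemmas~\ref{concave} and \ref{limit} give $f/S\to6\min\{0,g-\kappa\}$. For $g<\kappa$ the polarized state is therefore not a ground state at large $S$.

Let $g>\kappa$. By cubic symmetry, the sum of all translates of $H_\Lambda$ is a positive multiple of $H-E_{FM}$. It thus suffices to show that $H_\Lambda\ge0$ for large $S$. Suppose instead that, along a sequence $S\to\infty$, there is a normalized eigenvector $\psi$ with negative energy. We choose it to be the highest-weight vector of its multiplet. With $\nu_i=S-S_i^z$ and $b_i=S_i^+/\sqrt{2S}$ we then have
\[
\sum_ib_i\psi=0,\qquad\sum_i\nu_i\psi=\rho V\psi,\qquad\rho>0 .
\]
Note that $[b_i,b_j^\dagger]=\delta_{ij}(1-\nu_i/S)$ and $b_i^\dagger b_i=\nu_i-\nu_i(\nu_i-1)/(2S)$. From the identity
\[
(L_t\bS)^2-4S=2S|L_tb|^2+(L_t\nu)^2-\sum_{i\in t}\nu_i
\]
and the negativity of the energy we get
\begin{equation}
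\sum_t\big(2S\|L_tb\,\psi\|^2+\|L_t\nu\,\psi\|^2\big)+12\langle W\rangle<24\rho V,\label{neg}
\end{equation}
where $W=\frac g{4S}\sum_t(h^t_{02}+h^t_{13})\ge0$. We shall contradict \eqref{neg}.

\emph{(i) The density $\rho$ is $o(S)$.} At $g=\kappa$, Lemma~\ref{limit} gives $H_\Lambda\ge-o(SV)$. As $H_\Lambda$ is affine in $g$, it follows that $\langle W\rangle=o(SV)$. Since $(\bS_i-\bS_j)^2=2h_{ij}+2S$, both NNN spin differences on some tetrahedron have mean square $o(S^2)$. Negative energy also implies $\sum_t\langle(L_t\bS)^2\rangle\le CSV$. The NN differences on that tetrahedron thus have mean square $o(S^2)$ as well. By \eqref{rigid} the same holds uniformly for all pairs of sites. The total spin is therefore $SV(1-o(1))$, that is, $\rho=o(S)$.

\emph{(ii) Removal of large occupation numbers.} Put $\vartheta=\max\{(\rho/S)^{1/2},S^{-1/10}\}$, which tends to zero. In each configuration contributing to $\psi$, every color has a site with $\nu_i\le5\rho=o(\vartheta S)$. By \eqref{rigid}, \eqref{neg} and Chebyshev's inequality, the probability of $\max_i\nu_i>\vartheta S$ is at most $C\ell^4\rho/(\vartheta S)^2\le\rho S^{-3/2}$.

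Let $\chi$ be the function of $\max_i\nu_i$ that equals one below $\vartheta S$, vanishes above $2\vartheta S$ and is linear in between. Put $\tilde\psi=\chi\psi$. The commutator $[b_i,\chi]$ has norm at most one and annihilates configurations with $\max_i\nu_i\le\vartheta S$. Also $\|b_i\|^2\le2S$. Hence $\|\tilde\psi\|\to1$, $\|b_i(\psi-\tilde\psi)\|^2=o(\rho)$, and
\begin{equation}
\sum_t\big(S\|L_tb\,\tilde\psi\|^2+\|L_t\nu\,\tilde\psi\|^2\big)\le C\rho V .\label{apriori}
\end{equation}

\emph{(iii) The energy $\langle W\rangle$.} By \eqref{rigid} and \eqref{apriori} there are four vectors $\psi_c$ such that $b_i\tilde\psi$ and $b_i\psi$ both equal $\psi_{c(i)}+o(\sqrt\rho)$, uniformly in $i$. From $\sum_i\|b_i\tilde\psi\|^2=(1+o(1))\rho V$ we get
\begin{equation}
\sum_c\|\psi_c\|^2=(4+o(1))\rho .\label{norm}
\end{equation}
The alternating sum of the $\psi_c$ is $o(\sqrt\rho)$ by \eqref{apriori}. Their plain sum is $o(\sqrt\rho)$ by the highest-weight condition. Thus $\psi_{c+2}=-\psi_c+o(\sqrt\rho)$. Since $h_{ij}\ge S|b_i-b_j|^2-\frac12(\nu_i+\nu_j)$, we conclude that
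\begin{equation}
\langle W\rangle\ge(12g-o(1))\rho V .\label{Wlow}
\end{equation}

\emph{(iv) Density fluctuations.} Let $t'$ be the translate of $t$ by a fixed nonzero multiple of $(2,0,0)$. This translation preserves colors, and $t'$ is disjoint from $t$. Denote the vertices by $i_c$ and $i_c'$, and put $d_c=b_{i_c}-b_{i_c'}$. In this step squared norms are averaged over $t$, omitting a boundary layer of fixed width.

Each $d_c$ is a signed sum of a bounded number of nearby terms $L_{t''}b$, and similarly for $\nu_{i_c}-\nu_{i_c'}$. So \eqref{apriori} gives
\[
\|d_c\tilde\psi\|^2=O(\rho/S),\qquad\|(\nu_{i_c}-\nu_{i_c'})\tilde\psi\|^2=O(\rho).
\]
On states with all $\nu_i\le2\vartheta S$, the operators $b_i$ and $b_i^\dagger$ have norm $o(\sqrt S)$. The identity
\[
(\nu_{i_c}-\nu_{i_c'})\Big(1-\frac{\nu_{i_c}+\nu_{i_c'}-1}{2S}\Big)=d_c^\dagger b_{i_c}+b_{i_c'}^\dagger d_c
\]
therefore implies
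\[
(L_t\nu-L_{t'}\nu)\tilde\psi=\sum_c(-1)^cd_c^\dagger b_{i_c}\tilde\psi+o(\sqrt\rho).
\]
In the squared norm of the sum, commute each $d$ to the right of $d^\dagger$. The reordered terms are scalar products of vectors $b_{i_c}d_{c'}\tilde\psi$, and are $o(\rho)$. The commutators equal $\delta_{cc'}(2+O(\vartheta))$. By \eqref{norm},
\[
\|(L_t\nu-L_{t'}\nu)\tilde\psi\|^2=(8+o(1))\rho .
\]
Any $k$ vectors satisfy $\sum_a\|x_a\|^2\ge k^{-1}\sum_{a<a'}\|x_a-x_{a'}\|^2$. We apply this to the vectors $L_t\nu\,\tilde\psi$ of $k$ consecutive translates and sum over $t$. For every fixed $k$ the result is
\begin{equation}
\sum_t\|L_t\nu\,\psi\|^2\ge\sum_t\|L_t\nu\,\tilde\psi\|^2\ge24\Big(1-\frac1k-o(1)\Big)\rho V .\label{fluct}
\end{equation}
For $k>1/(6g)$, the bounds \eqref{Wlow} and \eqref{fluct} contradict \eqref{neg}.
\end{proof}

\section{Finite-temperature properties}\label{finite}

\subsection{Free energy, spin-spin correlation functions and magnetization}

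Correlation functions refer to any zero-field equilibrium state that is invariant under the lattice symmetries, such as a limit of periodic cubes. Let $M(B)=-\partial f/\partial B$ be defined by the right derivative, so that $M(0)$ is the spontaneous magnetization. We put
\begin{equation}
g_c(\tau)=\tfrac16\big[F_F(\tau)-F_A(\tau)\big].
\end{equation}

\begin{theorem}\label{th3}
Let $J_2=\frac23-g/S$ and $T=\tau S$, with $g$ and $\tau\ge0$ fixed. At $B=0$,
\begin{equation}
\lim_{S\to\infty}f/S=\min\{F_F(\tau),\,F_A(\tau)+6g\}-2 .\label{free}
\end{equation}
Moreover, the following limits hold for every fixed $\bR$.
\begin{itemize}
\item[(a)] If $g>g_c(\tau)$, then $\langle\bS_{\mathbf 0}\cdot\bS_{\bR}\rangle/S^2\to1$, and $M(B)/S\to1$ for every fixed $B>0$.
\item[(b)] If $g<g_c(\tau)$, then $\langle\bS_{\mathbf 0}\cdot\bS_{\bR}\rangle/S^2\to\cos\mathbf P\cdot\bR$, and $M(0)/S\to0$.
\end{itemize}
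\end{theorem}

\begin{proof}
Equation \eqref{free} follows from Lemmas~\ref{concave} and \ref{limit}. The function $f/S$ is concave in $g$, and $3\eta_2/S^2$ lies between its one-sided derivatives. These derivatives converge wherever the limit is differentiable. Thus $\eta_2/S^2$ tends to $0$ in case (a) and to $2$ in case (b).

The energy per site, $4\eta_1-3J_2\eta_2$, differs from $f$ by at most $T\ln(2S+1)$, so it is $o(S^2)$. Hence $\eta_1/S^2$ tends to $0$ or $1$, respectively. This proves the claim for NN and NNN sites. It also shows that on NNN bonds $\langle(\bS_i\mp\bS_j)^2\rangle=o(S^2)$, with the upper sign in case (a). Every $\bR$ is connected by NNN steps to the origin or to an NN site, so the claim extends to all $\bR$.

Concavity in $B$ gives $M(0)\le[f(0)-f(B)]/B\le M(B)\le S$. In case (a), $\Phi(g,\tau,B)=\Phi(g,\tau,0)-B$, so $M(B)/S\to1$. In case (b), put $\Delta=6(g_c-g)>0$. By Lemma~\ref{concave},
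\[
\Phi(g,\tau,B)-\Phi(g,\tau,0)\ge\min_m(\Delta m^2-Bm)\ge-\frac{B^2}{4\Delta}.
\]
Thus $\limsup M(0)/S\le B/(4\Delta)$ for every $B>0$.
\end{proof}

\subsection{The transition line and the Curie temperature}

\begin{theorem}\label{th4}
The function $g_c(\tau)$ is positive and strictly decreasing. Its limiting forms are
\begin{align}
g_c(\tau)&=\kappa-\frac{\zeta(\frac52)}{12}\Big(\frac3{4\pi}\Big)^{3/2}\big(1+2^{-1/2}-2^{1/4}\big)\tau^{5/2}+o(\tau^{5/2}),&&\tau\to0,\label{low}\\
g_c(\tau)&=\frac5{54\,\tau}+O(\tau^{-3}),&&\tau\to\infty.\label{high}
\end{align}
\end{theorem}

\begin{proof}
Put $x_\pm=p\pm|u|$ and $y_\pm=r\pm|v|$. Since $\omega_\pm^2$ are the eigenvalues of $K_2K_1$, we have $\omega_+^2\le x_+y_+$ and $\omega_+^2\omega_-^2=x_+y_+x_-y_-$. If $\Psi(\omega)$ is a strictly convex function of $\ln\omega$, it follows that
\[
\sum_\pm\Psi(\omega_\pm)\le\sum_\pm\Psi\big(\sqrt{x_\pm y_\pm}\big)\le\frac12\sum_\pm\big[\Psi(x_\pm)+\Psi(y_\pm)\big].
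\]
The last step is strict for almost all $\bq$. Averaging gives
\[
\tfrac12\,\overline{\Psi(\omega_+)+\Psi(\omega_-)}<\overline{\Psi(\varepsilon)} .
\]
With $z=\omega/(2\tau)$, the derivatives of $\phi_\tau$ and of the mode entropy $-\partial_\tau\phi_\tau$ with respect to $\ln\omega$ are $\tau z\coth z$ and $-(z/\sinh z)^2$. Both increase strictly, and $\phi_0$ is strictly convex in $\ln\omega$ as well. Choosing $\Psi=\phi_\tau$ gives $g_c>0$, and choosing the entropy gives $g_c'<0$ for $\tau>0$.

For $\tau\to0$, a quadratic zero $\rho_s\mathbf k^2$ of a branch contributes $-\frac12\zeta(\frac52)\tau(\tau/4\pi\rho_s)^{3/2}$ to the free energy per site. The ferromagnet has one zero with $\rho_s=\frac13$ and two with $\rho_s=\frac23$. The antiferromagnetic branches vanish at the points $\mathbf 0$ and $\mathbf P$ of the simple cubic zone. At both points $\omega_+^2\simeq\frac{32}3\mathbf k^2$, which contributes $O(\tau^4)$, and $\omega_-\simeq\frac{\sqrt2}3\mathbf k^2$. This yields \eqref{low}.

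For $\tau\to\infty$ we use $\phi_\tau=\tau\ln(\omega/\tau)+\omega^2/(24\tau)+O(\tau^{-3})$. The logarithms cancel in $F_F-F_A$ by the product relation above. With $\overline{\varepsilon^2}=\frac{80}3$ and $\frac12\overline{\omega_+^2+\omega_-^2}=\overline{pr}=\frac{40}3$ we obtain \eqref{high}.
\end{proof}

The antiferromagnet thus has the lower zero-point energy, while the ferromagnet has the larger entropy at every $\tau>0$. A competition between quantum and thermal selection was found in spin-wave theory for two antiferromagnetic states of the face-centered cubic lattice \cite{schick}. Here it changes the magnetization.

For each $0<g<\kappa$ there is exactly one $\tau_1$ with $g_c(\tau_1)=g$. In the large-spin limit the system is antiferromagnetic below $T_1=\tau_1S$ and ferromagnetic above it. At $T_1$ the normalized NNN correlation jumps from $-1$ to $+1$, and the entropy per site jumps by $-6g_c'(\tau_1)>0$. The line starts at $J_2^c$ with $\tau_1\propto(\kappa-g)^{2/5}$ and leans towards larger $J_2$. For small $g$ it takes the spin-independent form
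\begin{equation}
T_1\simeq\frac5{54\,(\frac23-J_2)} .
\end{equation}

By contrast, for every $g>0$ the fit \eqref{fit} gives a Curie temperature of order $S^2/\ln S$, with a ferromagnet at all lower temperatures. The magnetization at $T=\tau S$ would then be almost saturated. Theorem~\ref{th3}(b) shows that it is $o(S)$ throughout the region $0<g<g_c(\tau)$. At large $S$, the boundary of the ferromagnetic regime therefore reaches $T=0$ along the line $T_1$ at $J_2^c$, and not through a logarithmic drop of $T_C$ at $J_2=\frac23$.

\section{Summary}\label{summary}

We have proved two-sided bounds on the transition point of the frustrated BCC ferromagnet for every spin. The lower bound rests on the operator inequality \eqref{sos}, which holds on any lattice, and the upper bound on a trial state with exactly computable energy. At large spin the transition point is $\frac23-\kappa/S+o(1/S)$, and to this order no multimagnon instability precedes it. At temperatures of order $S$, the minimum of the free energy over the degenerate classical states is attained by the ferromagnet or the collinear antiferromagnet. The two are separated by an explicit first-order line, across which heating produces ferromagnetism.

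The finite-temperature results concern the limit $S\to\infty$. We have not proved zero-field long-range order, or a discontinuous transition, at fixed $S$. Nor have we determined the temperature at which the ferromagnet finally becomes paramagnetic, and our results do not question the fit \eqref{fit} away from the transition region.

\begin{thebibliography}{99}
\bibitem{richter2010} J. Richter, R. Darradi, J. Schulenburg, D.J.J. Farnell, and H. Rosner, Phys. Rev. B \textbf{81}, 174429 (2010).
\bibitem{ueda} H.T. Ueda and T. Momoi, Phys. Rev. B \textbf{87}, 144417 (2013); arXiv:1111.3184.
\bibitem{muller} P. M\"uller, J. Richter, A. Hauser, and D. Ihle, \emph{Thermodynamics of the frustrated $J_1$-$J_2$ Heisenberg ferromagnet on the body-centered cubic lattice with arbitrary spin}, arXiv:1505.07219 (2015).
\bibitem{ghosh} P. Ghosh, T. M\"uller, F. Parisen Toldin, J. Richter, R. Narayanan, R. Thomale, J. Reuther, and Y. Iqbal, \emph{Quantum paramagnetism and helimagnetic orders in the Heisenberg model on the body centered cubic lattice}, arXiv:1902.01179 (2019).
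\bibitem{bader} H.P. Bader and R. Schilling, Phys. Rev. B \textbf{19}, 3556 (1979).
\bibitem{cg} M. Correggi and A. Giuliani, J. Stat. Phys. \textbf{149}, 234 (2012).
\bibitem{cgs} M. Correggi, A. Giuliani, and R. Seiringer, Commun. Math. Phys. \textbf{339}, 279 (2015).
\bibitem{openai} OpenAI, \emph{Spontaneous magnetization in the quantum Heisenberg ferromagnet}, preprint, github.com/openai/math (2026).
\bibitem{shender} E.F. Shender, Sov. Phys. JETP \textbf{56}, 178 (1982); C.L. Henley, Phys. Rev. Lett. \textbf{62}, 2056 (1989).
\bibitem{shannon} N. Shannon, B. Schmidt, K. Penc, and P. Thalmeier, Eur. Phys. J. B \textbf{38}, 599 (2004).
\bibitem{lieb} E.H. Lieb, Commun. Math. Phys. \textbf{31}, 327 (1973).
\bibitem{clr} P. Caputo, T.M. Liggett, and T. Richthammer, J. Amer. Math. Soc. \textbf{23}, 831 (2010).
\bibitem{anshu} A. Anshu, D. Gosset, K.J. Morenz Korol, and M. Soleimanifar, Phys. Rev. Lett. \textbf{127}, 250502 (2021).
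\bibitem{schick} R. Schick, T. Ziman, and M.E. Zhitomirsky, Phys. Rev. B \textbf{102}, 220405(R) (2020).
\end{thebibliography}

\end{document}
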